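\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\barM{\overline{\cM}}
\def\wt{\widetilde}
\def\wh{\widehat}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\newcommand{\Tev}{{\mathsf{Tev}}}
\newcommand{\vTev}{{\mathsf{vTev}}}
\newcommand{\val}{{\mathsf{v}}_{g,d,n}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Geometric Tevelev degrees of singular hypersurfaces and sharp degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
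Lian counted the maps of large degree from a general pointed curve to a smooth hypersurface of degree $e\ge3$ and dimension $r>(e+1)(e-2)$ which send the marked points to general points. We show that his formula requires neither a smooth hypersurface nor a general curve. It holds for every smooth pointed curve, and for every hypersurface which is not a cone and whose singular locus has dimension at most $s$, provided that $r>(s+2)(e-2)$. This inequality is optimal for all $e\ge3$ and $s\ge0$. For smooth hypersurfaces with $r\ge e(e+1)$, we also find, in every genus, the exact set of degrees in which the virtual count is enumerative on all smooth curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tevelev degrees}
We work over $\bC$. Let $X\subset\bP^{r+1}$ be a hypersurface of degree $e\ge3$. Let $(C,p_1,\ldots,p_n)$ be a smooth connected projective curve of genus $g$ with $n\ge1$ distinct marked points, let $d\ge1$, and let $x_1,\ldots,x_n\in X$ be general points. The $x_i$ are always chosen after all of the other data. A \textbf{solution} is a morphism $f:C\to X$ of degree $d$ with $f(p_i)=x_i$ for all $i$. One expects finitely many solutions when
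\begin{equation}\label{dims}
(r+2-e)d=r(n+g-1),
\end{equation}
and this equality is a standing assumption. If the pointed curve is general and the solutions form a finite reduced scheme, their number is the \textbf{geometric Tevelev degree} $\Tev^X_{g,d,n}$, see \cite{cps,lp}.

When $X$ is smooth, there is also the \textbf{virtual Tevelev degree} $\vTev^X_{g,d,n}$. It is the degree of
\[
\overline\tau:\barM_{g,n}(X,d)\to\barM_{g,n}\times X^n
\]
with respect to the virtual fundamental class. We say that the virtual count is \textbf{enumerative on} $(C,p_1,\ldots,p_n)$ if the fiber of $\overline\tau$ over this curve and $(x_1,\ldots,x_n)$ is finite and reduced, and contains only maps with smooth domain.

\subsection{Calculations for smooth hypersurfaces}
Write
\[
\val=((e-1)!)^n\cdot(r+2-e)^g\cdot e^{(d-n)e-g+1}.
\]
Buch and Pandharipande obtained this number from quantum cohomology. Cela \cite{cela} has studied the virtual degrees in the rest of the Fano range.

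\begin{thm}[\cite{bp}]\label{bp_thm}
If $X$ is smooth, $r\ge2e-3$ and $g+n\ge2$, then $\vTev^X_{g,d,n}=\val$.
\end{thm}

Lian and Pandharipande \cite{lp} proved that this count is enumerative on a general curve when $r>(e+1)(e-2)$ and $d$ is large. Lian then gave a direct calculation with an effective bound.

\begin{thm}[{\cite[Theorem 12]{lian}}]\label{lian_thm}
Let $X$ be smooth with $r>(e+1)(e-2)$. Then $\Tev^X_{g,d,n}=\val$ if $g=0$, or if
\[
d>\frac{r((3g-2)(1+e)+1+g(r+2))}{r-(e+1)(e-2)}.
\]
\end{thm}

Beheshti, Lehmann, Lian, Riedl, Starr and Tanimoto \cite{bllrst} proved enumerativity on a general curve, for $d$ large, in two further cases: $X$ smooth with $r\ge3e-4$, and $X$ general with $r\ge e+1$. They expected the same for all smooth $X$ with $r\ge2e-2$, and found counterexamples with $r\le 2e-4$.

\subsection{Singular hypersurfaces and arbitrary curves}
Our main result removes from Theorem \ref{lian_thm} both the smoothness of the target and the generality of the domain.

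\begin{thm}\label{main_thm}
Let $s\ge0$, and let $X\subset\bP^{r+1}$ be a hypersurface of degree $e\ge3$ whose singular locus is empty or has dimension at most $s$. Suppose that
\[
r>(s+2)(e-2)\qquad\text{and}\qquad d>(e+4)rg.
\]
Let $(C,p_1,\ldots,p_n)$ be any smooth pointed curve of genus $g$. If $X$ is not a cone, then there are exactly $\val$ solutions. They are reduced and avoid $\Sing X$. In particular,
\[
\Tev^X_{g,d,n}=((e-1)!)^n\cdot(r+2-e)^g\cdot e^{(d-n)e-g+1}.
\]
If $X$ is a cone, then the set of solutions is empty or infinite.
\end{thm}

There is no condition on $d$ in genus 0. Under Lian's hypothesis on $r$, the theorem allows a singular locus of dimension $e-1$. The case $s=0$ covers the whole range $r\ge2e-3$ of Theorem \ref{bp_thm}, which includes the range expected in \cite{bllrst}, and it allows arbitrary isolated singularities. The inequality on $r$ cannot be weakened for any $e$ or $s$.

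\begin{thm}\label{sharp_thm}
Let $e\ge3$, $s\ge0$ and $e-1\le r\le(s+2)(e-2)$. There exist $g\in\{0,1\}$ and a hypersurface $X\subset\bP^{r+1}$ of degree $e$, not a cone and with $\dim\Sing X\le s$, such that the number of solutions differs from $\val$ for all large $d$ divisible by $r$.
\end{thm}

\subsection{The range of degrees}
For smooth $X$ we can be much more precise about $d$. The relevant inequality is
\begin{equation}\label{threshold}
(e-1)(2n-d)>\max(r,2e-2)+\max(0,r-3e+4)\left\lfloor\frac{d-n}{2}\right\rfloor.
\end{equation}

\begin{thm}\label{threshold_thm}
Let $X$ be smooth with $r\ge2e-3$, and let $g\ge1$.
\begin{enumerate}[(a)]
\item If \eqref{threshold} holds and $n\ge(e+1)g$, then on every smooth pointed curve the virtual count is enumerative and there are $\val$ solutions.
\item If \eqref{threshold} fails, then the virtual count is not enumerative on any curve which is a double cover of $\bP^1$. If moreover $r\le3e-4$, it is not enumerative on any curve.
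\item If the two sides of \eqref{threshold} are equal and $n\ge(e+1)g$, then the curves in (b) have strictly fewer than $\val$ solutions.
\end{enumerate}
\end{thm}

When $r\ge3e-4$, the left side of \eqref{threshold} minus the right side equals
\[
\tfrac12\big(en-r(g+1)+\varepsilon(r-3e+4)\big),
\]
where $\varepsilon\in\{0,1\}$ is the parity of $d-n$. If this is non-negative, then $en>rg$. The hypothesis $n\ge(e+1)g$ is therefore automatic when $r\ge e(e+1)$, and we obtain an exact criterion.

\begin{cor}\label{exact_cor}
Let $X$ be smooth with $r\ge e(e+1)$, and let $g\ge1$. The virtual count is enumerative on every smooth pointed curve of genus $g$ if and only if
\[
en>r(g+1)-\varepsilon(r-3e+4).
\]
\end{cor}

The hypothesis is also automatic when $r=2e-3\ge5$. In that case Theorem \ref{threshold_thm} gives $\Tev^X_{g,d,n}=\val$ for $d>2rg$, and $\Tev^X_{g,d,n}<\val$ for $d=2rg$.

For $g\ge1$, the hypotheses of Theorem \ref{lian_thm} force $r\ge3e-4$ and $n>(r+1)g$, so they imply those of Theorem \ref{threshold_thm}(a). On a general curve, the term of order $rg$ can be lowered to one of order $r\sqrt g$, with the optimal coefficient.

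\begin{thm}\label{general_thm}
Let $X$ be smooth with $r\ge2e-3$, let $g\ge1$, and put $j_0=\sqrt{g/(e-1)}$. If
\[
n\ge(r+2-e)j_0+2eg,
\]
then the virtual count is enumerative on a general curve with arbitrary distinct markings, and $\Tev^X_{g,d,n}=\val$. If $n\le(r+2-e)\lfloor j_0\rfloor-g+1$, then it is not enumerative on any curve.
\end{thm}

\subsection{Strategy}
We use Lian's parameter space \cite{lian}, a projective bundle over the Jacobian as in \cite{bdw}, together with his equations. They define a scheme $T$ of expected dimension 0 and expected length $\val$, and they make sense when $X$ is singular. The task is to exclude the points of $T$ at which the map has base-points.

The main input is a bound on the dimension of families of maps (Proposition \ref{dim_bound}). As in \cite{hrs,cs}, it is proved by breaking off lines. See \cite{jlr} for another way to compare families of curves of different genera. The approach of \cite{bllrst} would need a conjectural bound on the dimension of the space of non-free lines. We need only an inequality between the two fiber dimensions of a family of two-pointed lines (Lemma \ref{lines}). Its finiteness step adapts the tangency estimate of Beheshti and Riedl \cite{br}. We do not use Yu's recent proof \cite{yu} of the Debarre--de Jong conjecture.

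Singularities cause two new problems. A line from $x_i$ to a singular point may impose one condition instead of $e-1$, and maps meeting $\Sing X$ are obstructed. We control both by bounding the cost of passing through $\Sing X$. This is done with a linear section (Corollary \ref{sing_bound}) and with a bound on discrepancies (Lemma \ref{discrepancy}). The jet computation in the latter is modelled on \cite{em}.

\subsection{Further directions}
The following points are not settled here.
\begin{enumerate}
\item We have not removed the hypothesis $n\ge(e+1)g$ from Theorem \ref{threshold_thm} when $2e-3<r<e(e+1)$, or for cubic threefolds.
\item Theorem \ref{general_thm} locates the threshold for a general curve only up to an error $O(r+eg)$ in $n$. The bound on $d$ in Theorem \ref{main_thm} is not optimized.
\item We give no formula for the number of solutions when it differs from $\val$.
\end{enumerate}

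\section{Proof of Theorem \ref{main_thm}}

\subsection{Preliminaries}
Let $V=\bC^{r+2}$, let $F$ be the equation of $X$, and let $\wh X\subset V$ be the affine cone. Let $\Sigma=\{\nabla F=0\}\subset V$, and fix an integer $\sigma\ge\dim\Sigma$. We take $\sigma=s+1$ for Theorem \ref{main_thm}, and $\sigma=0$ in \S\ref{smooth_section}. By Bertini's theorem, $F$ restricts to a nonsingular form on a general subspace $V'\subset V$ of codimension $\sigma$. In particular $V'\cap\Sigma=0$.

Put $P=p_1+\cdots+p_n$ and
\[
\iota=r+2-e,\qquad k=d-n-g+1,\qquad \delta=2n-d.
\]
By \eqref{dims},
\begin{equation}\label{relations}
k=\frac{(e-2)d}{r}\ge1,\qquad \iota k=(e-2)(n+g-1),\qquad \delta=(r+4-2e)\frac dr-2g+2.
\end{equation}

Write $F(x+u)=\sum_{j=0}^eF_j(x,u)$, with $F_j$ of degree $j$ in $u$. Two points of $X$ are \textit{joined} if they are equal or span a line contained in $X$. We will often assume:
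\begin{equation}\label{hyp}
X\text{ is not a cone, and }\ \iota\ge e-2+\max(\sigma,1).\tag{$\dagger$}
\end{equation}
Then $r\ge 2e-3$, and $\Sing X$ has codimension at least 3, so $X$ is normal and irreducible. Moreover, for $x\in\wh X\setminus0$, the forms $F_1(x,\cdot),\ldots,F_{e-1}(x,\cdot)$ are not all zero, since otherwise $x$ would be a vertex. They have degree less than $e$, so no point of $X$ is joined to all points of $X$.

\subsection{Families of lines and of maps}
In the next two statements, $G$ is a nonsingular form of degree $e$ on a vector space $W$ of dimension $N\ge2$, and
\[
\alpha=\max(N-e,e-1).
\]
Note that $N-1\le2\alpha$.

\begin{lem}\label{lines}
Let $Z\subset W\times W$ be an irreducible variety such that $G(x+ty)$ vanishes identically in $t$ for all $(x,y)\in Z$. Let $\phi_0,\phi_1$ be the dimensions of the general fibers of the two projections of $Z$ onto its images. Then $\phi_0+\phi_1\le2\alpha$.
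\end{lem}

\begin{proof}
Write $\nabla G(x+ty)=\sum_{j=0}^{e-1}t^jg_j(x,y)$, with $g_j(x,y)\in W^*$. At a general point of $Z$, let $\rho$ be the dimension of the span of the $g_j$, let $TZ$ be the tangent space, and put
\[
T_0=\{v:(0,v)\in TZ\},\qquad T_1=\{u:(u,0)\in TZ\}.
\]
By generic smoothness, $\dim T_i=\phi_i$. Every $(u,v)\in TZ$ satisfies $\langle\nabla G(x+ty),u+tv\rangle=0$. Hence $T_0$ and $T_1$ lie in the common kernel of the $g_j$, which has dimension $N-\rho$. If $\rho=e$, we are done.

Suppose that $\rho<e$. Over a dense open subset of $Z$, the vectors $\mu\in\bC^e$ with $\sum\mu_jg_j=0$ form a vector bundle $Z'$ of rank $e-\rho$. Let $\Lambda\ne0$ be the closure of the image of $Z'$ in $\bC^e$. For $\lambda\in\bC^2\setminus0$, let $\pi_\lambda(x,y)=\lambda_1x-\lambda_0y$, and let $\phi_\lambda$ be the general fiber dimension of $\pi_\lambda|_Z$.

A fiber of $\pi_\lambda:W\times W\to W$ has the form $\{(x+\lambda_0u,y+\lambda_1u):u\in W\}$. On it, $\sum\mu_jg_j$ is a polynomial map in $u$ of degree at most $e-1$. Its part of degree $e-1$ is
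\[
c_\lambda(\mu)\nabla G(u),\qquad\text{where}\quad c_\lambda(\mu)=\sum_j\binom{e-1}{j}\mu_j\lambda_0^{e-1-j}\lambda_1^j.
\]
Since $\nabla G$ vanishes only at $0$, this map has finitely many zeros if $c_\lambda(\mu)\ne0$. So if $c_\lambda|_\Lambda\ne0$, the map $(\pi_\lambda,\mu)$ is generically finite on $Z'$. This gives $\dim Z+e-\rho\le\dim\pi_\lambda(Z)+\dim\Lambda$, that is,
\begin{equation}\label{fiber}
\phi_\lambda\le\rho-\codim\Lambda.
\end{equation}

If $\Lambda=\bC^e$, then \eqref{fiber} holds for every $\lambda$, so $\phi_0,\phi_1\le\rho\le e-1$. Otherwise, choose $\lambda$ with $c_\lambda|_\Lambda\ne0$. For $u\in T_0\cap T_1$, the vector $(\lambda_0u,\lambda_1u)$ lies in $TZ\cap\ker\pi_\lambda$. Generic smoothness and \eqref{fiber} give
\[
\phi_0+\phi_1-(N-\rho)\le\dim(T_0\cap T_1)\le\phi_\lambda\le\rho-1.
\]
Hence $\phi_0+\phi_1\le N-1\le2\alpha$.
\end{proof}

\begin{prop}\label{dim_bound}
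Let $\cL$ be a line bundle on $C$ with $h^0(\cL)=\ell+1\ge1$. Then
\[
\dim\{f\in H^0(\cL)\otimes W:G(f)=0\}\le\alpha\ell+N-1.
\]
\end{prop}

\begin{proof}
Expand $f=f_0+f_1t+\cdots$ at a general point of $C$. The vanishing sequence of $\cL$ there is $0,1,\ldots,\ell$, so $f$ is determined by $f_0,\ldots,f_\ell\in W$. Let $M\ne0$ be an irreducible closed cone on which $G(f)=0$. Let $i\le\ell$ be the least index such that $f_i$ is not identically zero on $M$, and let $y=\dim f_i(M)$. As $G(f_i)=0$, we have $y\le N-1$. It suffices to prove that
\begin{equation}\label{induction}
\dim M\le\alpha(\ell-i)+\frac{y+N-1}{2},
\end{equation}
and we do so by descending induction on $i$.

If $M\cap\{f_i=0\}=\{0\}$, then $f_i$ is finite on $M$. So $\dim M=y$, and \eqref{induction} holds.

Otherwise, consider the normal cone of $\{f_i=0\}$ in $M$. As a set, it consists of the pairs $(f,v)$ with $f_i=0$ in the closure of $\{(f,cf_i):f\in M,\ c\in\bC\}\subset M\times W$. It has pure dimension $\dim M$ and surjects onto $M\cap\{f_i=0\}$. Choose a component $\Gamma$ whose image $M'\subset M$ is non-zero. Since $\Gamma$ is stable under scaling $f$ and $v$ separately, $M'$ is an irreducible closed cone. Let $i'>i$ and $y'$ be its invariants.

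Let $Z$ be the closure of the image of $\Gamma$ under $(f,v)\mapsto(v,f_{i'})$, and let $\phi_0,\phi_1$ be the general fiber dimensions of its first and second projections. The two images have dimensions at most $y$ and exactly $y'$, so $\phi_1-\phi_0\le y-y'$. A general fiber of $\Gamma\to M'$ embeds in a general fiber of the second projection. Therefore
\begin{equation}\label{step}
\dim M-\dim M'\le\phi_1\le\frac{\phi_0+\phi_1}{2}+\frac{y-y'}{2}.
\end{equation}

We claim that $\phi_0+\phi_1\le2\alpha(i'-i)$. If $i'\ge i+2$, this follows from $\phi_0,\phi_1\le N-1\le2\alpha$. Suppose that $i'=i+1$. A point $(f,v)\in\Gamma$ with $v\ne0$ is a limit of pairs $(f',f'_i/\epsilon)$, with $f'\in M$ and $\epsilon\to0$. The power series
\[
\epsilon^{-i-1}t^{-i}f'(\epsilon t)=f'_i/\epsilon+f'_{i+1}t+\epsilon f'_{i+2}t^2+\cdots
\]
is a zero of $G$, and it converges coefficientwise to $v+f_{i+1}t$. So $G(v+tf_{i+1})=0$. This also holds when $v=0$, because $G(f_{i+1})=0$. Lemma \ref{lines} now gives the claim.

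Adding \eqref{step} to the inequality \eqref{induction} for $M'$ gives \eqref{induction} for $M$.
\end{proof}

We return to $X$, and put $\alpha'=\max(\iota-\sigma,e-1)$.

\begin{cor}\label{sing_bound}
Assume \eqref{hyp}. Let $\cL$ be a line bundle on $C$ and let $S\subset C$ be a finite set. The maps $f:C\to X$ with $f^*\cO(1)\cong\cL$ and $f(S)\subset\Sing X$ form a family of dimension at most
\[
\begin{cases}
r+\sigma(h^0(\cL)-1)+\alpha'(h^0(\cL(-S))-1)&\text{if }h^0(\cL(-S))>0,\\
\sigma h^0(\cL)-1&\text{if }h^0(\cL(-S))=0.
\end{cases}
\]
\end{cor}

\begin{proof}
The conditions $F(f)=0$ and $f(S)\subset\Sigma$ define a closed cone in $H^0(\cL)\otimes V$. Intersecting with $H^0(\cL)\otimes V'$ lowers its dimension by at most $\sigma h^0(\cL)$. As $V'\cap\Sigma=0$, the intersection is the zero locus of $F$ in $H^0(\cL(-S))\otimes V'$. Apply Proposition \ref{dim_bound} to $F|_{V'}$, and subtract 1 for scaling.
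\end{proof}

\subsection{Discrepancies}
We use the following consequence of the description of minimal log discrepancies by jets and of inversion of adjunction, both proved in \cite{emy}. Let $Y$ be a normal hypersurface in a smooth variety, let $B\subsetneq Y$ be closed, and let $c\ge0$. Suppose that, for all $l\ge1$, the jets $\Spec\bC[t]/t^l\to Y$ centered in $B$ form a family of dimension at most $l\dim Y-c$. Then every divisor over $Y$ with center in $B$ has discrepancy at least $c-1$.

\begin{lem}\label{discrepancy}
Assume \eqref{hyp}. Every divisor over $X$ with center in $\Sing X$ has discrepancy at least $\iota-\sigma$, and hence at least $e-2$.
\end{lem}

\begin{proof}
Put $N=r+2$ and $N'=N-\sigma>e$. Let $J_l\subset V[t]/t^l$ and $J'_l\subset V'[t]/t^l$ be the zero loci of $F$.

We first show by induction that $\dim J'_l\le l(N'-1)$, and that the jets in $J'_l$ centered at $0$ have dimension at most $l(N'-1)-(N'-e)$. The first assertion follows from the second, because $F|_{V'}$ is nonsingular. A jet centered at $0$ is $tu$, with $u\in V'[t]/t^{l-1}$. For $l\le e$ there is no condition on $u$, and for $l>e$ the condition is that $u$ reduces to a point of $J'_{l-e}$. The dimension is thus $(l-1)N'$ in the first case, and at most $(l-e)(N'-1)+(e-1)N'$ in the second, as required.

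The jets in $J_l$ centered in $\Sigma$ form a closed cone. Intersecting it with $V'[t]/t^l$ shows that it has dimension less than $l(N-1)$. Since $\wh X$ is irreducible and smooth away from $\Sigma$, we conclude:
\begin{equation}\label{jets}
\text{the jets in $J_l$ centered in a proper closed subset of $\wh X$ have dimension $<l(N-1)$.}
\end{equation}

Now fix $x\in\wh X\setminus0$. We claim that the jets $x+tu\in J_l$ form a family of dimension at most $l(N-1)-\iota-1$. For $l<e$, this follows from the trivial bound $(l-1)N$. Let $l\ge e$. The equations for $u=u_0+u_1t+\cdots$ are the coefficients of $\sum_jt^jF_j(x,u)$ modulo $t^l$. The coefficient of $t^j$ has degree at most $\min(j,e)$ in $u$. Its part of that degree is $F_j(x,u_0)$ for $j\le e$, and is the coefficient of $t^{j-e}$ in $F(u)$ for $j\ge e$. Replacing each equation by this part does not decrease the dimension of the zero locus.

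For $l=e$, one of the new equations is non-zero, which gives the bound $(e-1)N-1$. For $l>e$, the new equations say that $u$ reduces to a point of $J_{l-e}$ centered in the cone over the set of points joined to $[x]$. By \eqref{jets}, the dimension is at most $(l-e)(N-1)-1+(e-1)N$. Both bounds equal $l(N-1)-\iota-1$, which proves the claim.

The jets centered in $\Sigma\setminus0$ therefore have dimension at most $l(N-1)-(\iota-\sigma+1)$. The criterion above applies to $\wh X\setminus0$, which is a $\bC^*$-bundle over $X$.
\end{proof}

\subsection{Main setup}\label{setup}
We recall the construction of \cite{lian}, in a form which fixes the points $x_i$ and needs no auxiliary lines. Assume that $d\ge2g-1$, and lift the $x_i$ to vectors in $V$. Let $\cP$ be a Poincar\'e bundle on $C\times\Pic^d(C)$ whose restrictions $\cP_p$ to $\{p\}\times\Pic^d(C)$ are numerically trivial. Let $\pi$ be the projection to $\Pic^d(C)$, and let $\cQ=\bP(\pi_*\cP\otimes V)$. This smooth projective variety parametrizes non-zero $f\in H^0(\cL)\otimes V$ up to scaling. We cut out $T\subset\cQ$ in three steps.

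\begin{enumerate}
\item For each $i$, impose $f(p_i)\in\bC x_i$. This is the vanishing of a section of the bundle $\cO(1)\otimes\cP_{p_i}\otimes(V/\bC x_i)$, of rank $r+1$.

\item In a local coordinate $t$ and a local trivialization at $p_i$, we now have $f=\eta x_i+tu(t)$. Put $f^\sharp(t)=x_i+tu(\eta t)$, and let $\psi_j$ be the coefficient of $t^j$ in $F(f^\sharp)$. It is a form of degree $j$ in the coefficients of $f$. Changing the trivialization by a unit $c(t)$, with $c_0=c(0)$, replaces $f^\sharp(t)$ by $c_0^{-1}c(c_0\eta t)f^\sharp(c_0t)$. Hence, on the zero locus of $\psi_1,\ldots,\psi_{j-1}$, the function $\psi_j$ defines a section of $(\cO(1)\otimes\cP_{p_i})^{\otimes j}$. For each $i$, impose successively $\psi_1=\cdots=\psi_{e-1}=0$.

\item For $j<e$, the coefficient of $t^j$ in $F(f)$ is $\eta^{e-j}\psi_j$. So $F(f)$ is now a section of $\pi_*(\cP^{\otimes e}(-eP))\otimes\cO(e)$. This is a vector bundle of rank $R=e(d-n)-g+1\ge g$, because $d-n\ge g$. Impose $F(f)=0$.
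\end{enumerate}

By \eqref{dims}, the total number of equations is $\dim\cQ$. The open subscheme of $T$ on which $f$ has no base-points is the scheme of solutions, since there $\eta$ is invertible and (2) follows from $F(f)=0$. At a base-point $p_i$, we have $f^\sharp=x_i+tu(0)$. The remaining points of $T$ are therefore the following objects, whose definition makes sense for all $d$.

\begin{defn}\label{degenerate}
Let $\cL$ have degree $d$. Let $f\in H^0(\cL)\otimes V$ be non-zero, with $F(f)=0$ and with at least one base-point. Let $\wt f:C\to X$ be the morphism obtained by removing the base-points. We call $f$ a \textbf{degenerate solution} if, for each $i$, one of the following holds:
\begin{enumerate}[(i)]
\item $p_i$ is not a base-point, and $\wt f(p_i)=x_i$;
\item $p_i$ is a base-point of order 1, and $\wt f(p_i)$ is joined to $x_i$;
\item $p_i$ is a base-point of order at least 2.
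\end{enumerate}
\end{defn}

\subsection{Transversality}\label{transversality}
Assume \eqref{hyp} throughout this subsection. For a degenerate solution $f$, let $a,b_1,b_2$ be the numbers of markings of types (i), (ii), (iii). Let $m\le b_1$ be the number of markings of type (ii) with $\wt f(p_i)\in\Sing X$. Let $d'=\deg\wt f$, and define $b_0\ge0$ by $d=d'+b_0+b_1+2b_2$. Then
\begin{equation}\label{D}
D:=d-n+a=d'+b_0+b_2.
\end{equation}
If $\sigma\le1$, then $m=0$, because a general point is not joined to any of the finitely many singular points.

Fix $d'$, the type of each marking, and the set of markings counted by $m$. Consider all maps $C\to X$ of degree $d'$ which send these $m$ markings to $\Sing X$ and the other markings of type (ii) to the smooth locus. This space does not depend on the $x_i$. Divide it into finitely many smooth irreducible strata $M$, on each of which $h^0(\wt f^*\cO(1))$ is constant. As the $x_i$ are general, we need only consider strata for which the evaluation map $M\to X^a$ at the markings of type (i) is dominant.

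\begin{lem}\label{count}
The degenerate solutions with $\wt f\in M$ form a family of dimension at most
\[
\Delta:=\dim M+b_0-ra-(e-1)b_1+(e-2)m.
\]
In particular, there are none if $\Delta<0$.
\end{lem}

\begin{proof}
There is a dense open subset $U$ of the smooth locus $X^\circ$ such that every line contained in $X^\circ$ and meeting $U$ is free \cite[II.3]{kollar}. Let $y\in X^\circ$. The free lines in $X^\circ$ through $y$ sweep out a set of dimension at most $\iota-1$. The lines through $y$ meeting $\Sing X$ sweep out a set of dimension at most $\sigma\le\iota-1$. So the points of $U$ joined to $y$ have codimension at least $e-1$. For $y\in\Sing X$, they have codimension at least 1.

The pairs $(\wt f,(x_i))\in M\times U^n$ satisfying the conditions at the markings thus have dimension at most $\dim M+rn-ra-(e-1)(b_1-m)-m$. Take a general fiber over $U^n$, and add $b_0$ for the choice of the base divisor.
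\end{proof}

Substituting $b_1=n-a-b_2$ and using $b_0+(e-1)b_2\le(e-1)(D-d')$, we get
\begin{equation}\label{master}
\Delta\le\dim M+(e-2)m-(e-1)(\delta+d')-(\iota-e)a.
\end{equation}
We also record an identity. It follows from \eqref{relations}, together with $D-g=k-1+a$ and $\delta+D=n+a$:
\begin{equation}\label{identity}
g+r+\iota(D-g)-(e-1)(\delta+D)-(\iota-e)a=(e-1)g+a-n.
\end{equation}

We first treat maps through many general points. For smooth $X$, the argument is that of \cite{lp}.

\begin{prop}\label{many}
There is no degenerate solution with $a\ge\max(2g,1)$. If $n\ge\max(2g,1)$, then the scheme of solutions is finite and reduced, and every solution avoids $\Sing X$.
\end{prop}

\begin{proof}
Let $\wt X\to X$ be a resolution which is an isomorphism over $X^\circ$, and for which the preimage of $\Sing X$ is a divisor. Let $M$ be a stratum dominating $X^a$, with $a\ge\max(2g,1)$. Over a dense open subset of $M$, the maps lift to a family of maps $q:C\to\wt X$. Take $q$ general and put $E=q^*T_{\wt X}$. By generic smoothness, $H^0(E)$ surjects onto the sum of the fibers of $E$ at the $a$ markings.

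Let $A$ be the sum of $a-1$ of these markings. Then $E(-A)$ is generically generated by global sections. A non-zero map $E\to K_C$ would thus give a non-zero section of $K_C(-A)$, which has negative degree. So $H^1(E)=0$, and
\begin{equation}\label{unobstructed}
\dim M\le h^0(E)=\iota d'-r(g-1)-\deg q^*K_{\wt X/X}.
\end{equation}
By Lemma \ref{discrepancy}, each point of $C$ mapping to $\Sing X$ contributes at least $e-2$ to $\deg q^*K_{\wt X/X}$. Hence, by \eqref{dims},
\[
\Delta\le-(\iota-1)b_0-b_1-(r+4-2e)b_2.
\]
This is negative, since $b_0,b_1,b_2$ are not all zero.

For solutions, apply the same argument with $a=n$ and $d'=d$. A stratum dominating $X^n$ has dimension at least $rn$. So \eqref{unobstructed} forces $\dim M=h^0(E)=rn$, and a general map in $M$ avoids $\Sing X$. For such a map, evaluation at the markings is an isomorphism on $H^0(E)$, so the map is a reduced isolated solution. The other maps in $M$ do not dominate $X^n$.
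\end{proof}

\begin{prop}\label{few}
Suppose that $d>(e+4)rg$. The degenerate solutions form a family of dimension at most
\[
2g-2-\big(\iota-(e-2)\sigma\big)\frac dr.
\]
In particular, there are none if this number is negative.
\end{prop}

\begin{proof}
By Proposition \ref{many}, we may assume that $a\le2g$. From \eqref{relations} we obtain $k-1\ge2(e-2)g$ and $\delta>(e+2)g$. It follows that $D\ge(e-1)g\ge2g$, and that
\[
(e-2)\delta=(r+4-2e)(k-1)+r-2(e-2)g\ge r.
\]
For $z\ge0$, put $\gamma(z)=\max(z-g,z/2)$. By Riemann--Roch and Clifford's theorem, a line bundle of degree $z$ has $h^0\le\gamma(z)+1$. Note that $\gamma(D)=D-g=k-1+a$.

\textit{Case 1: $m\le d'$.} We apply Corollary \ref{sing_bound} and allow $g$ parameters for $\cL$. By \eqref{master}, $\Delta$ is at most
\[
\Psi(d',m):=g+r+\sigma\gamma(d')+\alpha'\gamma(d'-m)+(e-2)m-(e-1)(\delta+d')-(\iota-e)a.
\]
The function $\Psi$ is convex on the triangle $0\le m\le d'\le D$, and we check that it is negative at the three vertices. First, since $\iota\ge e-1$,
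\[
\Psi(0,0)\le3g+r-(e-1)\delta<0.
\]
Next, \eqref{hyp} gives $\sigma+\alpha'\le\iota+1$. By \eqref{identity} and $\delta=n-k-g+1$,
\[
\Psi(D,0)\le(e-1)g+a-n+(k-1+a)=(e-2)g+2a-\delta<0.
\]
Finally, $\Psi(D,D)\le\Psi(D,0)$, because $(e-2)D\le(e-1)(D-g)\le\alpha'\gamma(D)$. So this case does not occur.

\textit{Case 2: $m>d'$.} Here $\sigma\ge2$, and the second bound of Corollary \ref{sing_bound} applies. Put $b=b_0+b_2$. By \eqref{D}, we have $\gamma(d')\le\gamma(D)-b/2$, so
\[
\dim M\le g-1+\sigma(k+a-b/2).
\]
As $m\le b_1$, we also have $\Delta\le\dim M+b-(r-1)a-n$. Since $2\le\sigma\le r-1$, we conclude that
\[
\Delta\le g-1+\sigma k-n=2g-2-\big(\iota-(e-2)\sigma\big)\frac dr.\qedhere
\]
\end{proof}

\subsection{Calculation}
The following is Lian's intersection calculation \cite{lian}. It does not depend on the singularities of $X$ or on the moduli of $C$.

\begin{prop}\label{length}
If $T$ is finite, then it has length $\val$.
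\end{prop}

\begin{proof}
Locally, $T$ is cut out in the smooth variety $\cQ$ by $\dim\cQ$ equations, which therefore form a regular sequence. Its length is thus the degree of the product of the top Chern classes of the bundles in \S\ref{setup}.

Let $H=c_1(\cO(1))$, and let $\theta$ be the class of the theta divisor. Steps (1) and (2) contribute $((e-1)!)^nH^{(r+e)n}$. By Grothendieck--Riemann--Roch, as in \cite[Chapter VIII, \S2]{acgh},
\[
c(\pi_*\cP)=\exp(-\theta),\qquad c\big(\pi_*(\cP^{\otimes e}(-eP))\big)=\exp(-e^2\theta).
\]
So step (3) contributes $e^R\sum_{j=0}^g(-e\theta)^jH^{R-j}/j!$. The class $H^{\dim\cQ-j}$ pushes forward to $((r+2)\theta)^{g-j}/(g-j)!$ on $\Pic^d(C)$, and $\theta^g=g!$. The length is therefore
\[
((e-1)!)^ne^R\sum_{j=0}^g\binom gj(-e)^j(r+2)^{g-j}=\val.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Suppose that $X$ is not a cone, and take $\sigma=s+1$. Then
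\[
\iota-(e-2)\sigma=r-(s+2)(e-2)\ge1.
\]
Hence $\iota-\sigma\ge(e-3)\sigma+1\ge e-2$, so \eqref{hyp} holds. The bound on $d$ gives $d\ge n\ge\max(2g,1)$. By Proposition \ref{few}, there are no degenerate solutions. Propositions \ref{many} and \ref{length} now give the result.

Suppose that $X$ is a cone with vertex $[o]$, and let $f\in H^0(\cL)\otimes V$ be a solution. As $k\ge1$, there is a non-zero $h\in H^0(\cL(-P))$. For general $c\in\bC$, the sections $f+c\,h\otimes o$ are solutions. They define distinct maps, because $f$ is not constant.
\end{proof}

\section{Proof of Theorem \ref{sharp_thm}}

\begin{lem}\label{bezout}
Let $g=0$, and let $X$ be any hypersurface. If there are exactly $\val$ solutions, then $T$ is reduced and there are no degenerate solutions.
\end{lem}

\begin{proof}
Step (1) of \S\ref{setup} produces a projective space. In it, $T$ is cut out by forms whose degrees have product $\val$. By the refined B\'ezout theorem \cite[Example 12.3.1]{fulton}, $T$ has at most $\val$ irreducible components. Each solution is one of them. So $T$ is finite with $\val$ points, and it is reduced by Proposition \ref{length}.
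\end{proof}

\begin{lem}\label{constant}
If $\delta\le2$, then there is a degenerate solution, for every $X$ and every pointed curve.
\end{lem}

\begin{proof}
Take $f=h\otimes x_1$, where $h$ has divisor $2(p_2+\cdots+p_n)+(2-\delta)p$ and $p$ is not a marked point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_thm}]
\textit{Case 1: $r\le2e-4$.} For $g=0$, \eqref{relations} gives $\delta\le2$. By the two lemmas, every smooth $X$ is an example.

\textit{Case 2: $r>2e-4$ and $e\ge4$.} After decreasing $s$, we may assume that $\sigma=s+1$ satisfies $\sigma(e-2)<r\le(\sigma+1)(e-2)$. Then $\sigma\ge2$. Take
\[
F=G_0(z)+\sum_{j=1}^\sigma y_jG_j(z),
\]
where the $G_j$ are general forms in $r+2-\sigma$ variables $z$, with $G_0$ of degree $e$ and the others of degree $e-1$. Let $\Pi=\{z=0\}\subset V$. By Bertini's theorem, $\Sigma\subset\Pi$. As $r+2-\sigma>\sigma$, the forms $G_1,\ldots,G_\sigma$ are linearly independent. So no point of $\bP\Pi$ is a vertex, and $X$ is not a cone.

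A point of $\bP\Pi$ is joined to $x_i$ if it satisfies the single linear equation $\sum y_jG_j(x_i)=0$. Let $A$ be a line bundle of degree $d-n$, and let $u\in H^0(A)\otimes\Pi$ be non-zero and satisfy this equation at $p_i$ for each $i$. Then $u$, viewed as a section of $A(P)\otimes V$, is a degenerate solution.

If $r<(\sigma+1)(e-2)$, take $g=0$. Then $\sigma k-n\ge d/r-1$, so such a $u$ exists when $d>r$. Lemma \ref{bezout} applies.

If $r=(\sigma+1)(e-2)$, take $g=1$. Then $n=\sigma k$. As $A$ varies in $\Pic^k(C)$, the equations define a map between two vector bundles of rank $n$ and of degrees $-\sigma$ and $0$. It has a kernel at some point, so there is a degenerate solution. On the other hand, $\iota=(e-2)\sigma$, so \eqref{hyp} holds. Propositions \ref{many} and \ref{few} show that $T$ is finite for $d>(e+4)r$. By Proposition \ref{length}, there are fewer than $\val$ solutions.

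\textit{Case 3: $e=3$ and $r\ge3$.} Take $g=0$ and $F=z_0Q(y)-z_1^3$, where $Q$ is a nondegenerate quadratic form in $r$ variables. Then $X$ is not a cone, and $\dim\Sing X=r-2\le s$. We have $d=rk$, $n=d-k+1$ and $\val=2^n3^{3k-2}$. Suppose that there are exactly $\val$ solutions.

By Lemma \ref{bezout}, each solution $f$ has zero tangent space. This tangent space is $H^0(\cK(-P))$, where $\cK$ is the kernel of $f^*T_{\bP^{r+1}}\to f^*\cO(3)$. By \eqref{dims}, $\chi(\cK(-P))$ is the length of the cokernel of this map. So $f$ avoids $\Sing X$. Hence $z_0$ and $Q(y)$ have no common zero along $f$, and
\[
f=(\xi^3,\xi\zeta,y),\qquad Q(y)=\zeta^3,
\]
for binary forms $\xi,\zeta$ of degrees $d/3$ and $2d/3$. This is a contradiction unless $3\mid d$.

If $3\mid d$, write $x_i=(1,c_i,y_i)$ and give $\xi,\zeta,y$ the weights $1,2,3$. The conditions $\zeta(p_i)=c_i\xi(p_i)^2$ determine $\zeta$ and leave $d/3-k$ quadratic equations in $\xi$. The conditions $y(p_i)=\xi(p_i)^3y_i$ determine $y$ up to $d$ parameters of weight 3. Now $Q(y)-\zeta^3$ vanishes at $p_i$, and its derivative there is $\xi(p_i)^3$ times a form of weight 3. Once these $n$ forms vanish, the identity $Q(y)=\zeta^3$ amounts to $2k-1$ equations of weight 6.

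The solutions give distinct isolated zeros of this system in weighted projective space, with $\xi\ne0$. After adding general cubic forms in $\xi$ to the $d$ parameters, we may assume that none of them vanishes at a solution. Replace each parameter by the cube of a new variable. Each solution then gives $3^d$ isolated zeros in an ordinary projective space. By the refined B\'ezout theorem, the number of solutions is at most
\[
2^{d/3-k}\cdot3^n\cdot6^{2k-1}\cdot3^{-d}=2^{d/3+k-1}3^k<\val,
\]
a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{threshold_thm} and \ref{general_thm}}\label{smooth_section}

\subsection{Preliminaries}
Let $X$ be smooth with $r\ge2e-3$, and let $g\ge1$. We take $\sigma=0$. Then \eqref{hyp} holds, $\alpha'=\iota\ge e-1$, and $m=0$.

\begin{lem}\label{stable}
The fiber of $\overline\tau$ over $(C,p_1,\ldots,p_n)$ and $(x_1,\ldots,x_n)$ contains a map with reducible domain if and only if there is a degenerate solution.
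\end{lem}

\begin{proof}
The domain of such a stable map is $C$ with trees of rational curves attached, each of positive degree. Replacing each tree by a base-point of order equal to its degree gives a degenerate solution.

Conversely, every point of $X$ lies on a line. Any two points lie on a genus 0 stable map of degree 2: for two general points and $r=2e-3$ this is shown in \cite{beauville}, and the general case follows by taking linear sections and specializing. We can therefore replace each base-point of a degenerate solution by a tree of the same degree, which passes through $x_i$ if the base-point is $p_i$.
\end{proof}

Suppose that $n\ge2g$ and that there are no degenerate solutions. Then Lemma \ref{stable} and Propositions \ref{many} and \ref{length} show that the virtual count is enumerative and that there are $\val$ solutions.

By Proposition \ref{many}, only strata $M$ with $a\le2g-1$ need to be considered. For such a stratum, let $\ell+1$ and $j$ be the values of $h^0$ and $h^1$ of $\wt f^*\cO(1)$. Let $w$ be the dimension of the image of $M$ in $\Pic^{d'}(C)$. Corollary \ref{sing_bound} gives
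\begin{equation}\label{smooth_bound}
\dim M\le r+\iota\ell+w.
\end{equation}
Using $w\le g$ and $\ell=d'-g+j$, we obtain from \eqref{master} and \eqref{identity} that
\begin{equation}\label{bn_bound}
\Delta\le(e-1)g+a-n+\iota j-(\iota-e+1)(D-d').
\end{equation}

\subsection{Arbitrary curves}
\begin{proof}[Proof of Theorem \ref{threshold_thm}]
Let $\Theta$ be the right side of \eqref{threshold} minus the left side.

(a) We show that, if $n\ge(e+1)g$, then every stratum satisfies $\Delta<0$ or $\Delta\le\Theta$. If $j=0$, then $\Delta<0$ by \eqref{bn_bound}.

Let $j>0$. The multiplication map $H^0(\cL)\otimes H^0(K_C\otimes\cL^{-1})\to H^0(K_C)$ has rank at least $\ell+j$, and its image annihilates the tangent space of the Brill--Noether locus \cite[Chapters III--IV]{acgh}. So $0\le w\le g-\ell-j=d'-2\ell$. By \eqref{master} and \eqref{smooth_bound},
\[
\Delta\le r+(r-3e+4)\ell-(e-1)\delta-(\iota-e)a.
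\]
If $r\ge3e-4$, we use $\ell\le\lfloor D/2\rfloor\le\lfloor(d-n)/2\rfloor+a$ and $r-3e+4\le\iota-e$ to get $\Delta\le\Theta$. If $2e-2\le r<3e-4$, then $\Delta\le r-(e-1)\delta=\Theta$.

It remains to treat $r=2e-3$, where $\iota=e-1$. As $\iota\ge2$, we have $\dim M\le r+\iota d'/2$. Since $M$ dominates $X^a$, this gives $a\le1+d'/2$. Now \eqref{master} yields
\[
\Delta\le r+1-(e-1)\delta-\frac{(e-2)d'}{2}\le\Theta.
\]
Part (a) follows, because \eqref{threshold} says that $\Theta<0$.

(b) By Lemma \ref{stable}, it suffices to find a degenerate solution. By Lemma \ref{constant}, we may assume that $\delta\ge3$. The failure of \eqref{threshold} then means that $(e-1)\delta\le r+(r-3e+4)\ell$, where we now put $\ell=0$ if $r\le3e-4$ and $\ell=\lfloor(d-n)/2\rfloor$ otherwise. Put $b_2=d-n-2\ell\ge0$ and $b_1=n-b_2=\delta+2\ell>0$. Then $(e-1)b_1\le r+\iota\ell$.

Let $\kappa:C\to\bP^1$ be a double cover, or any map if $\ell=0$. On $u\in H^0(\bP^1,\cO(\ell))\otimes V$, impose the homogeneous equations
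\[
F(u)=0,\qquad F_l\big(x_i,u(\kappa(p_i))\big)=0\quad(1\le i\le b_1,\ 1\le l\le e-1).
\]
Their number is $e\ell+1+(e-1)b_1<(r+2)(\ell+1)$, so they have a non-zero common zero $u$. Multiply $\kappa^*u$ by a section with divisor $\sum_{i\le b_1}p_i+2\sum_{i>b_1}p_i$. The result is a degenerate solution.

(c) Here $\Theta=0$. The proof of (a) shows that $T$ is finite, and the proof of (b) shows that it contains a degenerate solution. We conclude by Proposition \ref{length}.
\end{proof}

\subsection{General curves}
\begin{proof}[Proof of Theorem \ref{general_thm}]
Suppose that $n\ge\iota j_0+2eg$ and that $C$ is general. By \eqref{relations}, $k\ge(e-2)j_0$. We claim that $D-d'\ge j-j_0$ on every stratum. This is clear if $j\le j_0$. If $j>j_0$, the Brill--Noether theorem gives $\ell+1\le g/j<(e-1)j_0$, and so
\[
D-d'=k+a+j-(\ell+1)>j-j_0.
\]
As $j\le g$ and $a<2g$, inequality \eqref{bn_bound} now gives
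\[
\Delta\le(e-1)g+a-n+(e-1)j+\iota j_0<2eg+\iota j_0-n\le0.
\]
Hence there are no degenerate solutions.

Now put $j=\lfloor j_0\rfloor$, and suppose that $n\le\iota j-g+1$. Then $k\le(e-2)j$, so $j(k+j)\le g$. By the existence theorem of Brill--Noether theory, every curve of genus $g$ carries a line bundle $A$ of degree $d-n=k+g-1$ with $h^0(A)\ge k+j$. On $u\in H^0(A)\otimes V$, impose $F(u)=0$, and impose $F_l(x_i,u(p_i))=0$ for all $i$ and $1\le l\le e-1$. By \eqref{relations}, the number of these homogeneous equations is
\[
e(d-n)-g+1+(e-1)n=(r+2)k+n+g-1<(r+2)(k+j).
\]
So they have a non-zero common zero $u$. Viewed as a section of $A(P)\otimes V$, it is a degenerate solution, and Lemma \ref{stable} completes the proof.
\end{proof}

\end{document}
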